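\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Neff}{N_{\mathrm{eff}}}
\newcommand{\sca}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Faster and nearly optimal parameter estimation in hyperbolic linear SPDEs from local measurements}
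\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A damped second-order SPDE is observed at $N$ locations with spatial resolution $\delta\to0$. We show that the rates of the augmented maximum likelihood estimator of Tiepner and Ziebell can be improved by a power of $\delta$. Let $2\alpha$ and $2\beta$ be the orders of the elastic and the dissipative operator, and let $\gamma=\alpha-2\beta$. For $0<\gamma\le1$ and well spread locations in dimension $d$, an explicit estimator of the damping coefficients is asymptotically normal with $N$ replaced by $\min(N\delta^{-\gamma},\delta^{-d})$. With enough suitably placed locations, the elastic coefficients gain the same factor, up to $\delta^{-\eps}$. A minimax lower bound, valid for all locations, shows that the exponents for the leading coefficients are optimal. For the weakly damped wave equation, a single measurement identifies the damping, and about $\delta^{1-d}$ measurements give the exponents previously obtained from $\delta^{-d}$.
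\end{abstract}

\section{Introduction}
We consider the equation
\begin{equation}\label{eq:spde}
\ddot u(t)=A_\theta u(t)+B_\eta\dot u(t)+\dot W(t),\qquad 0<t\le T,
\end{equation}
on a bounded domain $\Lambda\subset\R^d$, where $\dot W$ is space-time white noise and
\[
A_\theta=\sum_{i=1}^p\theta_i(-\Delta)^{\alpha_i},\qquad B_\eta=\sum_{j=1}^q\eta_j(-\Delta)^{\beta_j},
\]
with $\alpha_1>\dots>\alpha_p\ge0$, $\alpha_1>0$ and $\beta_1>\dots>\beta_q\ge0$. Randomly forced membranes and plates are the standard examples. The task is to recover $\zeta=(\theta,\eta)\in\R^{p+q}$ from $N$ local measurements, that is, from spatial averages of $u$ at resolution $\delta$ which are recorded continuously in time.

Local measurements were introduced for the heat equation by Altmeyer and Rei\ss{} \cite{AR} and carried over to the undamped wave equation by Ziebell \cite{Z}. Hyperbolic equations have also been studied from Fourier modes \cite{LL}, from discrete observations \cite{TTZ} and over long time horizons \cite{J}. The closest work is that of Tiepner and Ziebell \cite{TZ}. For $\gamma:=\alpha_1-2\beta_1\ge0$, their Theorem 3.2 states that the augmented maximum likelihood estimator (MLE) of $\zeta_i$ is asymptotically normal at the rate
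\begin{equation}\label{eq:old}
N^{-1/2}\delta^{\nu_i},\qquad \nu_i=2\alpha_i-\alpha_1-\beta_1\ \ (i\le p),\qquad \nu_{p+j}=2\beta_j-\beta_1\ \ (j\le q).
\end{equation}
For $N\asymp\delta^{-d}$ this is the spectral rate of \cite{LL}. In parabolic equations the analogous rates are minimax optimal, as shown by Altmeyer, Tiepner and Wahl \cite{ATW}. Pasemann and Rei\ss{} \cite{PR} give lower bounds for first-order equations under measurement noise. We know of no faster rate than \eqref{eq:old}, and of no lower bound, for local measurements of \eqref{eq:spde}.

We show that the natural sample size in this problem is
\[
N_*=\min(N\delta^{-\gamma},\delta^{-d}).
\]
For $0<\gamma\le1$ and well spread locations, we estimate the damping coefficients from the same data with $N_*$ in place of $N$ in \eqref{eq:old}, and we prove a central limit theorem (CLT). For $\gamma>1$ we obtain the sample size $\min(N\delta^{-1},\delta^{-d})$. For $0<\gamma\le1$ and $N\gtrsim\delta^{-\gamma(d-1)}$ suitably placed locations, $N\ge2$, all $p+q$ coefficients are estimated at the rate $\delta^{-\eps}N_*^{-1/2}\delta^{\nu_i}$. Finally, no estimator and no choice of locations can improve $N_*^{-1/2}\delta^{\nu_i}$ by a power of $\delta$, provided $2\nu_i+\min(\gamma,d)\ge0$. This condition always holds for $\theta_1$ and $\eta_1$.

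The gain comes from wave propagation. A wave packet of width $\delta$ lives for a time $\delta^{2\beta_1}$, but it leaves a sensor after a time $\delta^{\alpha_1}$. During one lifetime the sensor therefore meets about $\delta^{-\gamma}$ packets, whose average energy reveals the damping. Their travel times between sensors reveal the elastic coefficients.

Both types of statistic have a history. Time averages of squared observations are used in \cite{AR} and, for damped waves with $T\to\infty$, by Jan\'ak \cite{J}. For $\beta_1=0$, the existence of a consistent estimator of $\eta_1$ with fixed $N$ can be read off from \cite[Theorem 3.2(i)]{TZ}, although without a rate. Recovering wave speeds from noise correlations goes back to Aki \cite{A} and is the basis of passive imaging \cite{GP,HLOS,FG}. Our spectral estimates use the wave equation method of \cite{H68,CGT}. The lower bound compares Gaussian laws in Hilbert--Schmidt norm, as in \cite{ATW,PR}, and starts from a perturbation identity of the kind used in \cite{PR}. Its additional ingredient is a bound on the singular values of time integration on the space spanned by the data.

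Section \ref{sec:setup} describes the model and the observations. Section \ref{sec:est} contains the estimators, the three theorems and examples. The proofs are given in Section \ref{sec:proofs}.

\section{Setup}\label{sec:setup}
\subsection{Notation}
The horizon $T$ is fixed, $\delta$ is small, and limits refer to $\delta\to0$. The number $N$ and the locations may depend on $\delta$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\delta$, $N$, the locations or the parameter in the compact set $\Theta$ below. A term is $O(\delta^\infty)$ if it is $O(\delta^A)$ for every $A$. Hilbert space and operator norms are written $\norm\cdot$, Hilbert--Schmidt and trace norms $\norm\cdot_2$ and $\norm\cdot_1$, and singular values $s_1\ge s_2\ge\dots$. We put $\alpha=\alpha_1$ and $\beta=\beta_1$.

Let $\Lambda$ have $C^2$-boundary and let $\Delta$ be its Dirichlet Laplacian. The operator $D=(-\Delta)^{1/2}$ has eigenvalues $0<\mu_1\le\mu_2\le\dots$ and orthonormal eigenfunctions $\varphi_n$. By Weyl's law, $O(M^d)$ eigenvalues lie below $M$. The corresponding operators on $\R^d$ are $\Delta_0$ and $D_0$.

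\subsection{The model}
The conditions on the parameter are those of \cite[Assumption 2.2]{TZ}.
\begin{assumption}[Parameters]\label{ass:par}
We have $\gamma=\alpha-2\beta\ge0$. The parameter lies in a compact set $\Theta$, on which $\theta_1<0$, $\eta_1<0$ if $\beta>0$, and $\theta_1+\eta_1^2/4<0$ if $\gamma=0$.
\end{assumption}
Write $A_\theta=-a(D)$ and $B_\eta=-b(D)$, so that $a(\mu)=-\sum_i\theta_i\mu^{2\alpha_i}$ and $b(\mu)=-\sum_j\eta_j\mu^{2\beta_j}$. Let $g=g(t,\mu)$ solve
\[
\ddot g+b\dot g+ag=0,\qquad g(0)=0,\quad\dot g(0)=1.
\]
Given a cylindrical Wiener process $W$ on $L^2(\Lambda)$ and initial values $(u_0,v_0)$, the solution and its velocity $v=\dot u$ are the Gaussian processes
\begin{align*}
\sca{u(t)}{z}&=\sca{(\dot g+bg)(t,D)u_0+g(t,D)v_0}{z}+\int_0^t\sca{g(t-r,D)z}{\mathrm dW(r)},\\
\sca{v(t)}{z}&=\sca{-(ag)(t,D)u_0+\dot g(t,D)v_0}{z}+\int_0^t\sca{\dot g(t-r,D)z}{\mathrm dW(r)}.
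\end{align*}

\subsection{Local measurements}
For locations $x_1,\dots,x_N$ and a function $\phi$ on $\R^d$, put $\phi_k=\delta^{-d/2}\phi((\cdot-x_k)/\delta)$. Fix a kernel $K$. As in \cite{TZ}, we observe on $[0,T]$ the processes $u_k=\sca u{K_k}$, $v_k=\sca v{K_k}$ and
\[
U_k=\big(\sca u{(-\Delta)^{\alpha_i}K_k}\big)_{i\le p},\qquad V_k=\big(\sca v{(-\Delta)^{\beta_j}K_k}\big)_{j\le q},\qquad k\le N.
\]
They satisfy
\begin{equation}\label{eq:ito}
\mathrm dv_k=(\theta^\top U_k+\eta^\top V_k)\dd t+\mathrm d\sca W{K_k}.
\end{equation}
The dependence between locations will be measured by
\[
\Gamma=\sum_{k,l=1}^N\frac{\ind(|x_k-x_l|\le\ell)}{(1+|x_k-x_l|/\delta)^{d-1}},\qquad \Neff=\frac{\kappa N^2}{\Gamma},\qquad\text{where }\kappa=\delta^{-(\gamma\wedge1)},\quad \ell=\kappa\delta.
\]
We call the locations \emph{well spread} if $|x_k-x_l|\gtrsim N^{-1/d}$ for $k\ne l$. A single point and a regular grid filling a fixed cube are examples.

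\section{The estimators}\label{sec:est}
Up to a rapidly oscillating term, the mean square velocity $\mathsf E$ of a mode obeys $\dot{\mathsf E}=\frac12-b\mathsf E$. This relation is linear in $\eta$ and does not contain $\theta$. We test it against a fixed weight $w\in C_c^\infty((0,T))$ with $w\ge0$ and $\int w=1$. With $G_k=(\sca{K_k}{(-\Delta)^{\beta_j}K_k})_{j\le q}$, this leads to the \emph{energy estimator}
\begin{equation}\label{eq:energy}
\tilde\eta=-\mathcal E^{-1}\sum_{k=1}^N\Big(\int_0^T\dot w\,V_kv_k\dd t+\frac{G_k}2\Big),\qquad \mathcal E=\sum_{k=1}^N\int_0^Tw\,V_kV_k^\top\dd t.
\end{equation}
Where $\mathcal E$ is invertible, its error is
\begin{equation}\label{eq:error}
\tilde\eta-\eta=-\mathcal E^{-1}\sum_{k=1}^N\Big(\int_0^TV_k(\dot wv_k+w\,\eta^\top V_k)\dd t+\frac{G_k}2\Big).
\end{equation}
Estimators are given an arbitrary value on events where their definition fails.

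\begin{assumption}[Locations, kernel and initial condition]\label{ass:obs}
\leavevmode
\begin{itemize}
\item[(i)] The $x_k$ lie in a fixed compact set $\mathcal J\subset\Lambda$, and the $K_k$ have disjoint supports.
\item[(ii)] $K=\Delta_0^{\lceil\alpha\rceil}\tilde K$ for some non-zero $\tilde K\in C_c^\infty(\R^d)$.
\item[(iii)] The initial values are deterministic, with $D^{2\alpha}u_0,D^\alpha v_0\in L^2(\Lambda)$.
\end{itemize}
\end{assumption}
This is \cite[Assumption 3.1]{TZ} for a smooth kernel and deterministic initial values. Part (i) implies $|x_k-x_l|\gtrsim\delta$ for $k\neq l$, and hence $N\lesssim\delta^{-d}$. Assumptions \ref{ass:par} and \ref{ass:obs} are in force from now on.

\begin{theorem}[Faster estimation of the damping]\label{thm:clt}
\leavevmode
\begin{itemize}
\item[(i)] Uniformly in $\zeta\in\Theta$ and for all $j\le q$,
\[
\tilde\eta_j-\eta_j=O_\PP\big(\Neff^{-1/2}\delta^{2\beta_j-\beta}\big).
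\]
We always have $\Neff\gtrsim N\max(1,\kappa N^{-1/d})$. For well spread locations, $\Neff\gtrsim\min(N\kappa,\delta^{-d})$.
\item[(ii)] Let the locations be well spread, and let $\gamma\le1$ or $N\gtrsim\delta^{1-d}$. Then the deterministic symmetric matrices $\Xi_\delta$ in \eqref{eq:Xi} have eigenvalues bounded away from $0$ and $\infty$, and
\[
\Xi_\delta^{-1/2}\Big(N_*^{1/2}\delta^{\beta-2\beta_j}(\tilde\eta_j-\eta_j)\Big)_{j\le q}\xrightarrow{d}\mathcal N(0,I_q).
\]
\end{itemize}
\end{theorem}
Thus $\tilde\eta$ is never slower than the augmented MLE. If $\gamma>0$ and $N=o(\delta^{-d})$, it is strictly faster in every coordinate for well spread locations. If moreover $\gamma\ge1$, it is strictly faster for all locations.

For the elastic coefficients we fit the whole covariance. Regard $X=(v_k)_{k\le N}$ as an element of $L^2([0,T];\R^N)$, with covariance operator $C_\zeta$. Let $\Theta_\delta\subset\Theta$ be a $\delta^{3\alpha+d}$-net whose size is polynomial in $1/\delta$. As a pilot, take
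\[
\bar\theta=\Big(\int_0^TU_1U_1^\top\dd t\Big)^{-1}\int_0^TU_1\dd v_1,
\]
which is the augmented MLE at one location with the damping ignored. The \emph{covariance estimator} is
\[
\check\zeta\in\operatorname*{arg\,min}\Big\{\norm{X\otimes X-C_{\zeta'}}_2:\ \zeta'\in\Theta_\delta,\ \max_{i\le p}\delta^{\beta-\nu_i}|\theta_i'-\bar\theta_i|\le\log(1/\delta)\Big\}.
\]

\begin{theorem}[Faster estimation of all coefficients]\label{thm:all}
Let $0<\gamma\le1$, $N\ge2$ and $\eps>0$, and let $\mathcal J$ have non-empty interior. There is a choice of at most $N$ locations, satisfying Assumption \ref{ass:obs}(i) and not depending on $\zeta$, such that uniformly in $\zeta\in\Theta$ and for all $i\le p+q$,
\[
\check\zeta_i-\zeta_i=O_\PP\big(\delta^{-\eps}N_\circ^{-1/2}\delta^{\nu_i}\big),\qquad N_\circ=N_*\min\big(1,N\delta^{\gamma(d-1)}\big).
\]
\end{theorem}

Let $\PP_\zeta$ denote the law of all the observations $(u_k,v_k,U_k,V_k)_{k\le N}$.

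\begin{theorem}[Lower bound]\label{thm:lower}
Let $u_0=v_0=0$, let $\zeta$ be an interior point of $\Theta$, and let $i\le p+q$ and $\eps>0$. Put
\[
\mathcal F_i=\max_{1\le M\le1/\delta}M^{2\nu_i}\min(NM^\gamma,M^d),\qquad t_\delta=\delta^\eps\mathcal F_i^{-1/2},
\]
and obtain $\zeta'$ from $\zeta$ by adding $t_\delta$ to the $i$-th coordinate. For every choice of locations, $\norm{\PP_\zeta-\PP_{\zeta'}}_{\mathrm{TV}}\to0$. Consequently, with the infimum taken over all estimators,
\[
\liminf_{\delta\to0}\ \inf_{\hat\zeta_i}\ \max_{\zeta^*\in\{\zeta,\zeta'\}}\PP_{\zeta^*}\big(|\hat\zeta_i-\zeta_i^*|\ge t_\delta/2\big)\ge\tfrac12.
\]
If $2\nu_i+\min(\gamma,d)\ge0$, in particular for $\theta_1$ and $\eta_1$, then $t_\delta=\delta^\eps N_*^{-1/2}\delta^{\nu_i}$.
\end{theorem}
For such coefficients, the rate in Theorem \ref{thm:clt}(ii) is minimax optimal up to $\delta^\eps$. The same holds for Theorem \ref{thm:all} when $N\gtrsim\delta^{-\gamma(d-1)}$. If $\gamma=0$ or $N\asymp\delta^{-d}$, then $N_*\asymp N$, and the exponents in \eqref{eq:old} cannot be improved.

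\begin{remark}[The threshold $\gamma=1$]\label{rem:ball}
The truncation of $\gamma$ in the definition of $\kappa$ cannot be removed in general. Let $\Lambda$ be a ball, let $K$ be radial, and take one measurement at the centre. Then Theorem \ref{thm:lower} holds with $d$ replaced by $1$, as we show at the end of its proof. The rate $\kappa^{-1/2}\delta^\beta$ of $\tilde\eta_1$ is then optimal up to $\delta^\eps$ for every $\gamma$.
\end{remark}

\begin{remark}[What is not proved]
We do not show that $\Xi_\delta$ converges, and we give no limit law for $\check\zeta$, which is also expensive to compute. In general, our upper and lower bounds do not match for the damping when $\gamma>1$ and $N\ll\delta^{1-d}$. The same is true for the elastic coefficients when $\gamma>1$ or $N\ll\delta^{-\gamma(d-1)}$, and for coefficients with $2\nu_i+\min(\gamma,d)<0$. Like \cite{TZ}, we do not treat $\gamma<0$.
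\end{remark}

\begin{example}
\leavevmode
\begin{itemize}
\item[(a)] Weakly damped wave equation ($\alpha=1$, $\beta=0$). The augmented MLE has the rates $N^{-1/2}\delta$ for $\theta_1$ and $N^{-1/2}$ for $\eta_1$, so it is inconsistent for $\eta_1$ when $N$ is bounded. For well spread locations, $\tilde\eta_1$ has the rate $\max((\delta/N)^{1/2},\delta^{d/2})$. With $N\asymp\delta^{1-d}$ locations, Theorem \ref{thm:all} gives the rate $\delta^{1+d/2-\eps}$ for $\theta_1$. In $d=1$, two locations thus yield $\delta^{3/2-\eps}$ instead of $\delta$.
\item[(b)] Plate equation ($\alpha=2$). Under weak damping, $\tilde\eta_1$ satisfies the same bound as in (a). Under structural damping ($\beta=1$) we have $\gamma=0$, and the rate $N^{-1/2}\delta$ of the augmented MLE cannot be improved by a power of $\delta$ for $\theta_1$ or $\eta_1$.
\end{itemize}
\end{example}

\section{Proofs}\label{sec:proofs}
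For $s\ge-\alpha$ put $K_k^s=(\delta D)^{2s}K_k$, and define $J_s:\R^N\to L^2(\Lambda)$ by $J_sc=\sum_kc_kK_k^s$. For fractional $s$ the supports of the $K_k^s$ overlap. The first lemma replaces orthogonality.

\begin{lemma}[Riesz bounds]\label{lem:riesz}
Let $\mathcal S\subset[-\alpha,\infty)$ be a fixed finite set. For $c=(c_s)_{s\in\mathcal S}$ with $c_s\in\R^N$, the function $z=\sum_sJ_sc_s$ satisfies $\norm z\asymp|c|$.
\end{lemma}
\begin{proof}
For integers $j\ge0$, the supports of the $(\Delta_0^j\tilde K)_k$ have bounded overlap. Hence $\norm{J_sc_s}\lesssim|c_s|$ for all integers $s\ge-\lceil\alpha\rceil$. Since $s\mapsto\norm{(\delta D)^{2s}f}$ is log-convex, the upper bound follows for all $s\ge-\alpha$. In particular, for each $t\ge0$,
\begin{equation}\label{eq:cs}
\norm{(\delta D)^tz}^2\le\norm z\,\norm{(\delta D)^{2t}z}\lesssim\norm z\,|c|.
\end{equation}
By \eqref{eq:cs} with $t=2\alpha$, it suffices to prove the lower bound for $\mathcal S\subset[0,\infty)$. We use induction on $|\mathcal S|$, starting from the empty set. Let $s^*=\max\mathcal S$ and $c'=(c_s)_{s<s^*}$. The induction hypothesis and the upper bound give $|c'|\le C(\norm z+|c_{s^*}|)$.

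Put $M_j=\norm{\Delta_0^jK}$. Then $\norm{J_jc_s}=M_j|c_s|$, because the supports are disjoint. Moreover $M_j^{1/j}\to\infty$, because $\hat K$ has unbounded support. For an integer $j>s^*$, log-convexity gives
\[
\norm{(\delta D)^{2(j-s^*)}z}\ge M_j\Big(|c_{s^*}|-\sum_{s<s^*}(M_0/M_j)^{(s^*-s)/j}|c_s|\Big).
\]
Fix $j$ so large that the sum is at most $|c'|/(2C)$. Then $|c|\lesssim\norm z+\norm{(\delta D)^{2(j-s^*)}z}$, and \eqref{eq:cs} yields $|c|\lesssim\norm z$.
\end{proof}

\subsection{Properties of the solution operator}
By Assumption \ref{ass:par}, we can fix $\mu_*>\mu_1$ with the following properties. For $\mu\ge\mu_*$, the polynomial $\mathsf p_\zeta(z)=z^2+bz+a$ has roots $\lambda,\bar\lambda$, where
\[
\lambda=-b/2+\ii\omega,\qquad\omega=(a-b^2/4)^{1/2}\asymp\mu^\alpha,\qquad\partial_\mu\omega\asymp\mu^{\alpha-1},
\]
and $b\asymp\mu^{2\beta}$ if $\beta>0$. For these $\mu$,
\begin{equation}\label{eq:g}
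g=e^{-bt/2}\frac{\sin\omega t}\omega,\qquad\dot g=\re\frac{\lambda e^{\lambda t}}{\ii\omega},\qquad g^2=\frac{e^{-bt}-\re e^{2\lambda t}}{2\omega^2}.
\end{equation}
On $[\mu_1,\mu_*]$ we set $\omega(\mu)=\omega(\mu_*)\mu/\mu_*$. Choose $c_0\ge1$ such that, for all $\mu\ge\mu_1$ and $\zeta\in\Theta$, the roots of $\mathsf p_\zeta$ have real part at most $c_0-1$. Define
\[
L(\xi,\mu)=\frac1{\mu^{2\beta}+||\xi|-\omega(\mu)|},\qquad\mathsf E(t,\mu)=\int_0^t\dot g(r,\mu)^2\dd r,\qquad\Psi(b)=\int_0^Tw(t)\int_0^te^{-br}\dd r\dd t.
\]
Differentiation under the integral gives $(-1)^n\Psi^{(n)}(b(\mu))\asymp\mu^{-2\beta(n+1)}$ for each $n\ge0$.

\begin{lemma}[Bounds for a single mode]\label{lem:mode}
Let $\mu\ge\mu_1$ and $z=c_0+\ii\xi$.
\begin{itemize}
\item[(i)] $(\mu^\alpha+|z|)/|\mathsf p_\zeta(z)|\lesssim L\le\mu^{-2\beta}$, $\ |z|L\lesssim\mu^\gamma$ and $\int_\R L^2\dd\xi\lesssim\mu^{-2\beta}$.
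\item[(ii)] The function $\mu^{2\alpha}g^2+\dot g^2$ is $O(1)$ on $[0,T]$, and its integral over $[0,T]$ is $O(\mu^{-2\beta})$.
\item[(iii)] $\int w\mathsf E\dd t\asymp\mu^{-2\beta}$, and $\mathsf r(\mu):=\frac12+\int(\dot w-bw)\mathsf E\dd t=O(\mu^{-A})$ for every $A$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\mu\le\mu_*$ we have $|\mathsf p_\zeta(z)|\asymp(1+|\xi|)^2$ and $L\asymp(1+|\xi|)^{-1}$, and all claims follow by compactness. Let $\mu\ge\mu_*$. Then $|\mathsf p_\zeta(z)|\asymp(\mu^{2\beta}+|\xi-\omega|)(\mu^{2\beta}+|\xi+\omega|)$ and $|z|\lesssim\mu^\alpha+||\xi|-\omega|$, which gives (i). Part (ii) follows from \eqref{eq:g}.

The function $\dot g^2+bg\dot g+ag^2$ solves $\dot y=-by$ with $y(0)=1$. Therefore $\partial_t(g\dot g)=2\dot g^2-e^{-bt}$, and
\[
\mathsf E=\tfrac12\int_0^te^{-br}\dd r+\tfrac14\partial_t(g^2).
\]
So $\int w\mathsf E=\frac12\Psi(b)+O(\mu^{-2\alpha})$. Since $\int w\mathsf E$ is also positive and continuous, the first claim in (iii) follows. Integration by parts gives $\mathsf r=\frac14\int(\dot w-bw)\partial_t(g^2)\dd t$. Insert \eqref{eq:g}. The term $e^{-bt}$ contributes a multiple of $\int\partial_t(we^{-bt})\dd t=0$. The term $e^{2\lambda t}$ contributes $O(\mu^{-A})$ by repeated integration by parts.
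\end{proof}

The \emph{symbol} of a causal convolution on $L^2([0,T])$ is the Laplace transform of its kernel on the line $z=c_0+\ii\xi$. By Plancherel's theorem, the operator norm is bounded by a constant times the supremum of the symbol. Likewise, the Hilbert--Schmidt norm is bounded by a constant times its $L^2(\mathrm d\xi)$-norm. We apply this mode by mode on $\mathcal H=L^2([0,T];L^2(\Lambda))$.

The operator $S_\zeta f(t)=\int_0^t\dot g(t-r,D)f(r)\dd r$ has symbol $z/\mathsf p_\zeta$, and the centred velocity is $S_\zeta\dot W$. All these convolutions commute, and
\begin{equation}\label{eq:pert}
S_{\zeta'}=(1+R)S_\zeta,\qquad\text{where $R$ has symbol }(\mathsf p_\zeta-\mathsf p_{\zeta'})/\mathsf p_{\zeta'}.
\end{equation}

We also need finite speed of propagation. Let $t_0=\frac12\min(1,\operatorname{dist}(\mathcal J,\partial\Lambda))$ and let $\phi\in C_c^\infty(\R^d)$ be real. For $|t|\le t_0$, the function $\cos(tD)\phi_k$ equals $\cos(tD_0)\phi_k$ and is supported within distance $|t|+C\delta$ of $x_k$. An even Schwartz function $f$ satisfies $f(D)=(2\pi)^{-1}\int\hat f(t)\cos(tD)\dd t$. With $y_{kl}=(x_k-x_l)/\delta$, we obtain
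\begin{equation}\label{eq:free}
\sca{f(D)\phi_k}{\phi_l}=\int_0^\infty\frac{f(r/\delta)\,r^{d-1}}{(2\pi)^d}\int_{\mathbb S^{d-1}}e^{\ii r\varsigma\cdot y_{kl}}|\hat\phi(r\varsigma)|^2\dd\varsigma\dd r+O\Big(\int_{|t|>t_0}|\hat f|\Big).
\end{equation}

\subsection{Asymptotic properties of local measurements}
Divide the spectrum into the windows $I_j=[j/\ell,(j+1)/\ell)\cap[\mu_1,\infty)$, $j\ge0$. Put
\[
\varrho(r)=r^{2\alpha}(1+r)^{-2\alpha-4},\qquad H_j^s=J_s^*\varrho(\delta D)^{-1}\ind_{I_j}(D)J_s\in\R^{N\times N}.
\]
We will use that $0\le H\le H'$ implies $\norm H_2\le\norm{H'}_2$.

\begin{lemma}[Spectral windows]\label{lem:window}
For fixed $s\ge-\alpha/2$, we have $\sup_j\norm{H_j^s}_2\lesssim\kappa^{-1}\Gamma^{1/2}$.
\end{lemma}
\begin{proof}
Choose a Schwartz function $\chi\ge\ind_{[0,1]}$ with $\hat\chi$ supported in $[-t_0,t_0]$. Then $f(\mu)=\chi(\ell\mu-j)+\chi(-\ell\mu-j)$ is even and dominates $\ind_{I_j}$, and $\hat f$ is supported in $[-t_0\ell,t_0\ell]$. So \eqref{eq:free} holds without remainder, and $\sca{f(D)\phi_k}{\phi_l}=0$ unless $|x_k-x_l|\le\max(\ell,C\delta)$.

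The Fourier transform of the surface measure on $\mathbb S^{d-1}$ is $O((1+|y|)^{-(d-1)/2})$, and $|\hat\phi|^2$ is the Fourier transform of a bounded function with compact support. Hence the inner integral in \eqref{eq:free} is bounded by a multiple of $\sup_{|y|\le C}(1+r|y_{kl}-y|)^{-(d-1)/2}$. After multiplication by $r^{d-1}$, this is $O((1+r)^{d-1}(1+|y_{kl}|)^{-(d-1)/2})$. With $r_j=(j+1)/\kappa$, integration in $r$ gives
\[
|\sca{f(D)\phi_k}{\phi_l}|\lesssim\kappa^{-1}(1+r_j)^{d-1}(1+|y_{kl}|)^{-(d-1)/2}.
\]
There are $O(N)$ pairs at distance at most $C\delta$, and $N\le\Gamma$. Thus
\[
\big\|(\sca{\ind_{I_j}(D)\phi_k}{\phi_l})_{k,l}\big\|_2\lesssim\kappa^{-1}\Gamma^{1/2}(1+r_j)^{d-1}.
\]
If $r_j\le2$, then $H_j^s$ is dominated by a multiple of this matrix with $\phi=\tilde K$, because $4\lceil\alpha\rceil+4s-2\alpha\ge0$. If $r_j>2$, then $\delta\mu\asymp r_j$ on $I_j$, and $H_j^s$ is dominated by $Cr_j^{4s+4-4n}$ times this matrix with $\phi=\Delta_0^nK$. Take $n$ large.
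\end{proof}

\begin{lemma}[Covariance bounds]\label{lem:cov}
Fix $s\ge-\alpha/2$. Let $C$ be the covariance operator on $L^2([0,T];\R^N)$ of either $J_s^*v$ or $\delta^{-\alpha}J_{s+\alpha/2}^*u$. Then
\[
\norm C\lesssim\delta^{4\beta}\sup_j\norm{H_j^s}\lesssim\delta^{4\beta}\kappa^{-1}\Gamma^{1/2},\qquad\norm C_2^2\lesssim\delta^{6\beta}\kappa^{-1}\Gamma.
\]
\end{lemma}
\begin{proof}
In both cases the centred process is $J_s^*$ applied to a causal convolution of $\dot W$ with symbol $O(L)$. Let $F(\xi)=J_s^*L(\xi,D)^2J_s$, and let $\mathcal T$ be the compression to $[0,T]$ of the Fourier multiplier $F$. Plancherel's theorem gives $\sca{Cf}f\lesssim\sca{\mathcal Te^{c_0\cdot}f}{e^{c_0\cdot}f}$. Therefore
\begin{equation}\label{eq:toep}
\norm C\lesssim\sup_\xi\norm{F(\xi)},\qquad\norm C_2^2\lesssim\int_\R\norm{F(\xi)}_2^2\dd\xi.
\end{equation}
Let $\mu=r/\delta\in I_j$ and $\mu'=r'/\delta\in I_{j'}$. We have
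\[
|\omega(\mu)-\omega(\mu')|\gtrsim\delta^{-\alpha}|r^\alpha-r'^\alpha|\gtrsim\delta^{-2\beta}\kappa\,\frac{r'^\alpha}{1+r'}\min(|r-r'|,1).
\]
Moreover $\mu'^{2\beta}\ge\delta^{-2\beta}r'^\alpha(1+r')^{-\alpha}$ and $\kappa|r-r'|\ge|j-j'|-1$. It follows that
\[
\varrho(r')L(\omega(\mu),\mu')^2\lesssim\delta^{4\beta}(1+r')^{-2}\big((1+|j-j'|)^{-2}+\kappa^{-2}\big).
\]
Since $\sum_{j\ge0}(1+j/\kappa)^{-2}\lesssim\kappa$, we obtain
\begin{equation}\label{eq:sums}
\sup_j\sum_{j'}\sup_{\mu\in I_j,\,\mu'\in I_{j'}}\varrho(\delta\mu')L(\omega(\mu),\mu')^2\lesssim\delta^{4\beta},\qquad\sum_j\sup_{\mu\in I_j}\varrho(\delta\mu)\mu^{-2\beta}\lesssim\kappa\delta^{2\beta}.
\end{equation}
Given $\xi$, choose $\mu$ with $\omega(\mu)=\max(|\xi|,\omega(\mu_1))$. Then $L(\xi,\cdot)\le L(\omega(\mu),\cdot)$, and \eqref{eq:sums} gives $\norm{F(\xi)}\lesssim\delta^{4\beta}\sup_j\norm{H_j^s}$. With Lemma \ref{lem:window}, this proves the first claim.

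The convolution formula for Cauchy densities gives
\[
\mathsf k(\mu,\mu'):=\int L(\xi,\mu)^2L(\xi,\mu')^2\dd\xi\lesssim\mu^{-2\beta}L(\omega(\mu),\mu')^2+\mu'^{-2\beta}L(\omega(\mu'),\mu)^2.
\]
By \eqref{eq:sums} and Lemma \ref{lem:window},
\begin{align*}
\int\norm{F(\xi)}_2^2\dd\xi&=\sum_{n,n'}\mathsf k(\mu_n,\mu_{n'})\,(J_s^*\varphi_n\cdot J_s^*\varphi_{n'})^2\\
&\le\sum_{j,j'}\sup_{I_j\times I_{j'}}\big(\varrho(\delta\mu)\varrho(\delta\mu')\mathsf k(\mu,\mu')\big)\tr(H_j^sH_{j'}^s)\lesssim\kappa\delta^{6\beta}\cdot\kappa^{-2}\Gamma.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[The initial condition]\label{lem:init}
For fixed $s\ge0$, we have $\int_0^T|\E J_s^*v(t)|^2\dd t\lesssim\delta^{2\alpha+2\beta}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:mode}(ii) gives $\int_0^T\norm{D^{\alpha+\beta}\E v(t)}^2\dd t\lesssim\norm{D^{2\alpha}u_0}^2+\norm{D^\alpha v_0}^2$. Now use $J_s^*=\delta^{\alpha+\beta}J_{s-(\alpha+\beta)/2}^*D^{\alpha+\beta}$ and Lemma \ref{lem:riesz}.
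\end{proof}

\subsection{Proof of the CLT}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: the locations.} Suppose that the locations are $\rho$-separated. The $n$-th nearest neighbour of $x_k$ is then at distance $\gtrsim\rho n^{1/d}$. Summation over $n$ gives
\[
\Gamma/N\lesssim1+(\delta/\rho)^{d-1}\min(N^{1/d},\ell/\rho).
\]
The choices $\rho\asymp\delta$ and $\rho\asymp N^{-1/d}$ yield the two bounds on $\Neff$. Put $\sigma=\delta^\beta\Neff^{-1/2}$. From $N\le\Gamma\le N^2$ we get
\begin{equation}\label{eq:sigma}
N^{-1}\delta^{\alpha/2}\le\sigma\le\delta^\beta\kappa^{-1/2}\to0.
\end{equation}

\emph{Step 2: quadratic forms.} By \eqref{eq:error}, $(\delta^{2\beta-2\beta_j}(\tilde\eta_j-\eta_j))_j=-\bar{\mathcal E}^{-1}Z$, where
\begin{align*}
\bar{\mathcal E}_{ij}&=\frac1{N\delta^{2\beta}}\sum_k\int w\sca v{K_k^{\beta_i}}\sca v{K_k^{\beta_j}}\dd t,\\
Z_j&=\frac1N\sum_k\Big(\int\sca v{K_k^{\beta_j}}\sca v{(\dot w-wb(D))K_k}\dd t+\tfrac12\sca{K_k^{\beta_j}}{K_k}\Big).
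\end{align*}
Let $Y=(J_s^*v)_{s\in\{0,\beta_1,\dots,\beta_q\}}$. Its covariance $C$ is dominated by $q+1$ times its block diagonal, so it obeys the bounds of Lemma \ref{lem:cov}. Let $c\in\R^q$ be a unit vector. Up to additive constants, $\bar{\mathcal E}_{ij}$ and $c^\top Z$ have the form $\sca Y{BY}$, with $B$ symmetric and $\norm B\lesssim N^{-1}\delta^{-2\beta}$. In particular,
\begin{equation}\label{eq:BC}
\norm B\norm C_2\lesssim\sigma,\qquad\norm B\norm C\lesssim\sigma\delta^\beta\kappa^{-1/2}=o(\sigma).
\end{equation}
By Lemma \ref{lem:init} and \eqref{eq:sigma}, $\norm B\norm{\E Y}^2\lesssim N^{-1}\delta^{2\alpha}=o(\sigma)$. The cross term $\sca{Y-\E Y}{B\E Y}$ has variance at most $\norm C\norm B^2\norm{\E Y}^2=o(\sigma^2)$. The initial condition thus changes $\bar{\mathcal E}$ and $Z$ by $o_\PP(\sigma)$, and we assume $u_0=v_0=0$ for the rest of the proof.

Write $Y=\mathcal X\dot W$ with a Hilbert--Schmidt operator $\mathcal X$ defined on $\mathcal H$, and put $Q=\mathcal X^*B\mathcal X$. Then $\sca Y{BY}=\sum_nq_n\mathsf g_n^2$, where the $q_n$ are the eigenvalues of $Q$ and the $\mathsf g_n$ are independent standard Gaussians. By \eqref{eq:BC},
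\begin{equation}\label{eq:Q}
\operatorname{Var}\sca Y{BY}=2\norm Q_2^2\lesssim\sigma^2,\qquad\norm Q=o(\sigma).
\end{equation}

\emph{Step 3: the means.} Let $P(\mu)=\sum_jc_j(\delta\mu)^{2\beta_j}$. Lemmas \ref{lem:mode}(iii) and \ref{lem:riesz} give
\[
c^\top(\E\bar{\mathcal E})c\asymp\frac1N\sum_k\norm{(\delta D)^{-\beta}P(D)K_k}^2\asymp1.
\]
The same lemmas, Weyl's law and \eqref{eq:sigma} give
\begin{equation}\label{eq:bias}
|\E Z_j|\le\frac1N\sum_n|\mathsf r(\mu_n)|(\delta\mu_n)^{2\beta_j+4\alpha}|J_{-\alpha}^*\varphi_n|^2\lesssim N^{-1}\delta^{4\alpha}=o(\sigma).
\end{equation}
By \eqref{eq:Q}, $\bar{\mathcal E}-\E\bar{\mathcal E}=o_\PP(1)$ and $Z=O_\PP(\sigma)$, uniformly on $\Theta$. This proves (i).

\emph{Step 4: a lower bound for the variance.} Let $Q$ belong to $c^\top Z$. We show that its trace norm is bounded below and is carried by $O(\delta^{-2\beta}N_*)$ eigenvalues.

Let $\Pi_\pm=\ind(\pm P(D)>0)$. The trace of $\Pi_\pm Q\Pi_\pm$ is the mean of the quadratic form with $v$ replaced by $\Pi_\pm v$. It equals $N^{-1}\sum_k\sca{\Pi_\pm P(D)(\mathsf r(D)-\frac12)K_k}{K_k}$. Bounding the part with $\mathsf r$ as in \eqref{eq:bias}, we find
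\[
\norm Q_1\ge\frac1{2N}\sum_k\sca{|P|(D)K_k}{K_k}-o(1)\gtrsim1.
\]
The last step follows from Lemma \ref{lem:riesz} and $\norm{P(D)K_k}^4\le\sca{|P|(D)K_k}{K_k}\sca{|P|^3(D)K_k}{K_k}$.

Fix $A\ge1$. We construct two finite-rank approximations $Y'=\mathcal X'\dot W$ of $Y$.
\begin{itemize}
\item[(a)] Freeze $Y$ between the points of a time grid with mesh $\tau=\delta^\alpha/A$. By Lemma \ref{lem:mode}(ii), the drift of $\sca v{K_k^s}$ has variance $\lesssim\norm{D^{\alpha-\beta}K_k^s}^2\lesssim\delta^{2\beta-2\alpha}$. The mean square error in each coordinate is therefore $\lesssim\tau+\tau^2\delta^{2\beta-2\alpha}\lesssim\delta^{2\beta}/A$. The rank is $O(AN\delta^{-\alpha})$.
\item[(b)] Take a grid with mesh $\tau=\delta^{2\beta}/A$. Replace $v(t)$ by the conditional mean of $\ind(D\le A/\delta)v(t)$ given $(u,v)$ at the preceding grid point. By Lemma \ref{lem:mode}(ii), the mean square error in each coordinate is $\lesssim\tau+\norm{D^{-\beta}\ind(D>A/\delta)K_k^s}^2\lesssim\delta^{2\beta}/A$. The rank is $O(A^{d+1}\delta^{-d-2\beta})$.
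\end{itemize}
The better of the two has rank $n\lesssim A^{d+1}\delta^{-2\beta}N_*$. Since $\norm{\mathcal X}_2^2\lesssim N\delta^{2\beta}$,
\[
\norm{Q-\mathcal X'^*B\mathcal X}_1\le\norm B\norm{\mathcal X-\mathcal X'}_2\norm{\mathcal X}_2\lesssim A^{-1/2}.
\]
The left side bounds $\sum_{m>n}s_m(Q)$, so $\norm Q_1\le n^{1/2}\norm Q_2+CA^{-1/2}$ with $C$ independent of $A$. For large fixed $A$ we obtain $\norm Q_2^2\gtrsim\delta^{2\beta}/N_*$, uniformly in $c$.

\emph{Step 5: conclusion.} Under the hypotheses of (ii), Step 1 gives $\Neff\gtrsim N_*$. Hence $\norm Q_2^2\asymp\sigma^2\asymp\delta^{2\beta}/N_*$ and $\norm Q/\norm Q_2\to0$, uniformly in $c$. Lyapunov's theorem, the Cram\'er--Wold device and \eqref{eq:bias} yield $\operatorname{Cov}(Z)^{-1/2}Z\xrightarrow d\mathcal N(0,I_q)$. By Slutsky's lemma, (ii) holds with
\begin{equation}\label{eq:Xi}
\Xi_\delta=N_*\delta^{-2\beta}(\E\bar{\mathcal E})^{-1}\operatorname{Cov}(Z)(\E\bar{\mathcal E})^{-1},
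\end{equation}
where the moments are computed for zero initial values.
\end{proof}

\subsection{Proof of the rate for all coefficients}
In this subsection $0<\gamma\le1$, so $\kappa=\delta^{-\gamma}$. Fix $0<\eps<\gamma$ and put
\[
m=\lceil\delta^\eps\kappa\rceil,\qquad\iota=m/\kappa\asymp\delta^\eps,\qquad\tau_0=m\delta^\alpha=\iota\delta^{2\beta}.
\]
Choose a compact interval $\mathcal R\subset(0,\infty)$ of positive length and a non-empty open set $\mathcal O\subset\mathbb S^{d-1}$ such that $|\hat K(r\varsigma)|\gtrsim1$ on $\mathcal R\times\mathcal O$. A pair $(k,l)$ is called \emph{good} if $x_k-x_l=m\delta y\varsigma_0$ with $\varsigma_0\in\mathcal O$ and $y$ in a fixed compact subset of $(0,\infty)$. For $\zeta,\zeta'\in\Theta$ define $h=(h_\theta,h_\eta)$ by $h_i=\delta^{\beta-\nu_i}(\zeta_i'-\zeta_i)$.

\begin{lemma}[Separation of cross-covariances]\label{lem:sep}
If $(k,l)$ is good and $\delta^{\beta+d}\le|h|\lesssim\log(1/\delta)$, then
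\[
\int_0^T\!\!\int_0^T\big((\operatorname{Cov}_{\zeta'}-\operatorname{Cov}_\zeta)(v_k(t),v_l(s))\big)^2\dd s\dd t\gtrsim\delta^{\alpha+4\beta+2\eps}m^{1-d}|h|^2.
\]
\end{lemma}
\begin{proof}
Primes mark quantities belonging to $\zeta'$.

\emph{Step 1: a windowed Fourier transform.} For small $\tau\ge0$,
\[
\int w(s)\operatorname{Cov}_\zeta(v_k(s+\tau),v_l(s))\dd s=\sca{\bar c(\tau,D)K_k}{K_l},\qquad\bar c=\int w(s)\int_0^s\dot g(r+\tau)\dot g(r)\dd r\dd s.
\]
For $\mu\ge\mu_*$, formula \eqref{eq:g} gives
\begin{equation}\label{eq:cbar}
\bar c=\re\Big[e^{\lambda\tau}\Big(\Phi-\frac\lambda{4\omega^2}\int w(s)e^{2\lambda s}\dd s\Big)\Big],\qquad\Phi=\frac a{2\omega^2}\Psi(b)+\frac\lambda{4\omega^2}.
\end{equation}
The last integral is $O(\mu^{-A})$ for every $A$.

Let $\psi\in C_c^\infty((0,\infty))$ equal $1$ near $\mathcal R$. On its support, $\varpi(r)=\delta^\alpha\omega(r/\delta)$ has bounded derivatives, and $\varpi\asymp\partial_r\varpi\asymp1$. Fix $\chi\in C_c^\infty((0,\infty))$ equal to $1$ at all possible values of $y/\partial_r\varpi(r_0)$ with $r_0\in\mathcal R$. For $r_0\in\mathcal R$ and $\xi=\omega(r_0/\delta)$, put
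\[
f(\mu)=\int\chi(t)e^{-\ii\xi\tau_0t}(\bar c'-\bar c)(\tau_0t,\mu)\dd t.
\]

\emph{Step 2: expansion in $h$.} Let $\mu=r/\delta$ with $r\in\operatorname{supp}\psi$. All remainders in this step may be differentiated in $r$ and $t$. We have $a'-a=\delta^{-\alpha-2\beta}P_1(r)$ and $b'-b=\delta^{-2\beta}P_2(r)$, where
\[
P_1(r)=-\sum_{i\le p}h_ir^{2\alpha_i},\qquad P_2(r)=-\sum_{j\le q}h_{p+j}r^{2\beta_j}.
\]
From $\omega'-\omega=(a'-a-(b'^2-b^2)/4)/(\omega+\omega')$ and $a/\omega^2=1+b^2/(4\omega^2)$ we obtain
\begin{gather*}
(\lambda'-\lambda)\tau_0=\frac{\ii\iota P_1}{\varpi+\varpi'}+O(\iota|h_\eta|)=o(1),\\
\Phi'=\tfrac12\Psi(b')+O(\delta^{2\beta+\gamma}),\qquad\Phi'-\Phi=\tfrac12(\Psi(b')-\Psi(b))+O(\delta^{2\beta+2\gamma}|h|).
\end{gather*}
Put $\mathsf h=\iota|h_\theta|+|h_\eta|$ and note that $\delta^{2\gamma}|h|=o(\mathsf h)$. By the bounds on the derivatives of $\Psi$,
\[
\mathcal G(r,t):=\frac{e^{-b\tau_0t/2}}{\delta^{2\beta}\mathsf h}\big(\Phi'e^{(\lambda'-\lambda)\tau_0t}-\Phi\big)=\frac{\ii t\iota A_1P_1-A_2P_2}{\mathsf h}+o(1),
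\]
where $A_1,A_2\asymp1$ are real functions of $(r,t)$ with bounded derivatives. Thus $\mathcal G$ has bounded derivatives on $\operatorname{supp}\psi\times\operatorname{supp}\chi$. Its real and imaginary parts separate $P_1$ and $P_2$, and distinct powers of $r$ are linearly independent. Hence
\begin{equation}\label{eq:Glow}
\int_{\mathcal R}\big|\mathcal G\big(r_0,y/\partial_r\varpi(r_0)\big)\big|^2\dd r_0\gtrsim1.
\end{equation}

\emph{Step 3: removal of non-resonant terms.} The roots $\bar\lambda,\bar\lambda'$ are at distance $\gtrsim\delta^{-\alpha}$ from $\ii\xi$. The same holds for $\lambda,\lambda'$ where $\psi(\delta\mu)\ne1$, since $\omega'(r_0/\delta)-\xi=o(\delta^{-\alpha})$. Integration by parts in $t$ shows that the corresponding terms of \eqref{eq:cbar} contribute $O(m^{-A})$ to $f$ for every $A$. For $\mu\le\mu_*$ the same bound holds, because $\bar c$ and $\bar c'$ then have bounded derivatives in $\tau$. So, uniformly in $\mu$ and $r_0$,
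\[
f=\tfrac12\delta^{2\beta}\mathsf h\,\big(f_1+O(\delta^\infty)\big),\qquad f_1(r/\delta)=\psi(r)\int\chi(t)\mathcal G(r,t)e^{\ii mt(\varpi(r)-\varpi(r_0))}\dd t.
\]
Here we used the polynomial lower bound on $|h|$. Extend $f_1$ to an even function. It is supported in $|\mu|\asymp1/\delta$, and $|\partial_\mu^nf_1|\lesssim(m\delta)^n\lesssim\delta^{n\eps}$. The remainder in \eqref{eq:free} for $f_1$ is therefore $O(\delta^\infty)$.

\emph{Step 4: stationary phase.} By stationary phase on the sphere \cite[Section 7.7]{H}, the inner integral in \eqref{eq:free} with $\phi=K$ equals
\[
\Big(\frac{2\pi}{rmy}\Big)^{(d-1)/2}\Big(2|\hat K(r\varsigma_0)|^2\cos\big(rmy-\tfrac{(d-1)\pi}4\big)+O(m^{-1})\Big),\qquad r\in\operatorname{supp}\psi.
\]
For $d=1$ this is an identity without remainder. Substitute $r=r_0+x/m$. Integration by parts in $t$ gives $|f_1|\lesssim(1+|x|)^{-2}$. Locally uniformly in $x$, $f_1$ differs by $o(1)$ from
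\[
f_2(x)=\int\chi(t)\mathcal G(r_0,t)e^{\ii tx\,\partial_r\varpi(r_0)}\dd t,
\]
which has the same decay. By Fourier inversion,
\[
\int e^{\pm\ii xy}f_2(x)\dd x=\frac{2\pi}{\partial_r\varpi(r_0)}\,\chi(t)\mathcal G(r_0,t)\Big|_{t=\mp y/\partial_r\varpi(r_0)}.
\]
As $\chi$ vanishes on the negative axis, only one of the two exponentials in the cosine contributes. Thus, for some $c>0$ and uniformly in $r_0\in\mathcal R$,
\[
|\sca{f(D)K_k}{K_l}|\ge\delta^{2\beta}\mathsf h\,m^{-(d+1)/2}\Big(c\big|\mathcal G\big(r_0,y/\partial_r\varpi(r_0)\big)\big|-o(1)\Big).
\]
Now $\tau_0\sca{f(D)K_k}{K_l}$ is the Fourier transform at $\xi$ of $\tau\mapsto\chi(\tau/\tau_0)\sca{(\bar c'-\bar c)(\tau,D)K_k}{K_l}$. By the Cauchy--Schwarz inequality, the squared $L^2$-norm of this function is at most a constant times the integral in the lemma. By Plancherel's theorem, $\mathrm d\xi\asymp\delta^{-\alpha}\mathrm dr_0$ and \eqref{eq:Glow}, that squared norm is at least a constant times
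\[
\delta^{-\alpha}\tau_0^2\delta^{4\beta}\mathsf h^2m^{-d-1}=\delta^{\alpha+4\beta}m^{1-d}\mathsf h^2.
\]
Since $\mathsf h\gtrsim\delta^\eps|h|$, the lemma follows.
\end{proof}

The next proof uses the matrix Chernoff inequality \cite[Theorem 1.1]{T} in the following form. Let $Y_k$ be independent positive semidefinite $n\times n$ matrices with $\norm{Y_k}\le\rho$, and let $x\ge2e\norm{\sum_k\E Y_k}$ with $x>0$. Then $\PP(\norm{\sum_kY_k}\ge x)\le n2^{-x/\rho}$.

\begin{lemma}[Choice of the locations]\label{lem:design}
There is a choice of at most $N$ locations, satisfying Assumption \ref{ass:obs}(i), with $\gtrsim m^{d-1}N_\circ/\kappa$ good pairs and with $\norm{C_\zeta}\lesssim\delta^{4\beta}m^{-1}\log(1/\delta)$ for all $\zeta\in\Theta$.
\end{lemma}
\begin{proof}
Let $\operatorname{supp}K\subset(-R_0/2,R_0/2)^d$. A \emph{block} is a translate of $R_0\delta\{1,\dots,m\}^d$, viewed as $m^{d-1}$ columns of $m$ points. A \emph{twin} consists of a block and its translate by $R_1m\delta\varsigma_1$, where $\varsigma_1\in\mathcal O$. We fix $R_1$ so large that the kernels have disjoint supports and every pair from the second block to the first is good. Put
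\[
N'=\min(N,\lceil\delta^{-d}/\kappa\rceil+1),\qquad n_1=\min(\lfloor N'/2\rfloor,m^{d-1}),\qquad n_2=\lfloor N'/(2n_1)\rfloor.
\]
Either $n_2=1$ or $n_1=m^{d-1}$. In both cases $n_2(m\delta)^d\lesssim\delta^\eps$, so $n_2$ twins fit into $\mathcal J$ with all kernels disjointly supported.

In each block select $n_1$ columns, and in each of these pick one point uniformly and independently. This gives at most $N$ locations and at least $n_2n_1^2\asymp N'\min(N',m^{d-1})$ good pairs. We have $N'\kappa\ge N_*$, and either $N'=N$ or $N'\ge\kappa^{d-1}$. The claimed number of good pairs follows.

Put $z_k=\varrho(\delta D)^{-1/2}\ind_{I_j}(D)K_k$, so that $\norm{H_j^0}=\norm{\sum_kz_k\otimes z_k}$. Lemma \ref{lem:window} for a single location gives $\norm{z_k}^2\lesssim1/\kappa\lesssim1/m$. Each point of a block is chosen with probability at most $1/m$. So Lemma \ref{lem:riesz}, applied to all points of all blocks, gives $\norm{\sum_k\E\,z_k\otimes z_k}\lesssim1/m$.

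The windows meeting $[0,\delta^{-2}]$ contain $O(\delta^{-2d})$ eigenvalues in total. By the Chernoff inequality and a union bound, some realisation satisfies $\norm{H_j^0}\lesssim m^{-1}\log(1/\delta)$ for all these windows. On the other windows $\delta\mu\ge\delta^{-1}$, and Lemma \ref{lem:riesz} gives $\norm{H_j^0}\le\delta^2\norm{\varrho(\delta D)^{-1/2}J_{1/2}}^2\lesssim\delta^2\le1/m$. None of this depends on $\zeta$, and Lemma \ref{lem:cov} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We use the locations from Lemma \ref{lem:design}. All bounds are uniform on $\Theta$.

\emph{Step 1: the pilot.} Put $\bar U_i=\delta^{\nu_i}(U_1)_i=\delta^{-\alpha-\beta}\sca u{K_1^{\alpha_i}}$, and first let $u_0=v_0=0$. Since $\gamma>0$, \eqref{eq:g} gives $\int_0^T\int_0^tg^2\asymp\mu^{-2\alpha-2\beta}$. By Lemma \ref{lem:riesz}, the eigenvalues of $\E\int\bar U\bar U^\top\dd t$ are of order one. By Lemma \ref{lem:cov} for a single location, the entries of $\int\bar U\bar U^\top\dd t$ have variance $O(\delta^{2\beta}/\kappa)=o(1)$.

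For general initial values, Lemma \ref{lem:mode}(ii) gives $\int\norm{D^{2\alpha+\beta}\E u}^2\dd t\lesssim1$. They therefore change $\bar U$ by $O(\delta^\alpha)$ in $L^2([0,T])$. In all cases $(\int\bar U\bar U^\top\dd t)^{-1}=O_\PP(1)$. By \eqref{eq:ito},
\[
\big(\delta^{-\nu_i}(\bar\theta_i-\theta_i)\big)_{i\le p}=\Big(\int\bar U\bar U^\top\dd t\Big)^{-1}\Big(\int\bar U\,\eta^\top V_1\dd t+\int\bar U\dd\sca W{K_1}\Big).
\]
As $\E\int(\eta^\top V_1)^2\dd t\lesssim\delta^{-2\beta}$, we get $\delta^{\beta-\nu_i}(\bar\theta_i-\theta_i)=O_\PP(1)$. So, with probability tending to one, a point $\zeta^\circ\in\Theta_\delta$ nearest to $\zeta$ is admissible in the definition of $\check\zeta$, and every admissible $\zeta'$ has $|h|\lesssim\log(1/\delta)$.

\emph{Step 2: the fit.} Put $\mathcal D_{\zeta'}=C_{\zeta'}-C_\zeta$. By \eqref{eq:pert} and Lemma \ref{lem:mode}(i), $S_{\zeta^\circ}-S_\zeta$ has symbol $O(|\zeta^\circ-\zeta|\mu^\alpha L)$. Hence
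\[
\norm{\mathcal D_{\zeta^\circ}}_2\lesssim\norm{J_0^*(S_{\zeta^\circ}-S_\zeta)}_2\lesssim\delta^{3\alpha+d}\delta^{-\alpha-d/2}\le\delta^{4\beta}/\kappa.
\]
For a symmetric operator $H$ with $\norm H_2=1$, the Hilbert--Schmidt inner product $\sca{X\otimes X-C_\zeta}H$ is a Gaussian polynomial of degree two. Its $L^2(\PP)$-norm is $\lesssim\norm{C_\zeta}+\norm{\E X}^2\lesssim\delta^{4\beta}m^{-1}\log(1/\delta)$, by Lemmas \ref{lem:design} and \ref{lem:init}. By hypercontractivity it has exponential tails on this scale. A union bound over the net gives
\[
\Upsilon:=\max_{\zeta'\in\Theta_\delta,\ \mathcal D_{\zeta'}\ne0}\frac{|\sca{X\otimes X-C_\zeta}{\mathcal D_{\zeta'}}|}{\norm{\mathcal D_{\zeta'}}_2}=O_\PP\big(\delta^{4\beta-\eps}\kappa^{-1}\log^2(1/\delta)\big).
\]
Comparing the values of the criterion at $\check\zeta$ and $\zeta^\circ$, we get
\[
\norm{\mathcal D_{\check\zeta}}_2^2-\norm{\mathcal D_{\zeta^\circ}}_2^2\le2\Upsilon\big(\norm{\mathcal D_{\check\zeta}}_2+\norm{\mathcal D_{\zeta^\circ}}_2\big),
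\]
and so $\norm{\mathcal D_{\check\zeta}}_2\le\norm{\mathcal D_{\zeta^\circ}}_2+2\Upsilon$.

Let $h$ belong to $\zeta'=\check\zeta$. If $|h|<\delta^{\beta+d}$, the asserted bound holds. Otherwise, summing Lemma \ref{lem:sep} over the good pairs gives $\norm{\mathcal D_{\check\zeta}}_2^2\gtrsim\delta^{\alpha+4\beta+2\eps}|h|^2N_\circ/\kappa$. Since $\delta^{-\alpha}/\kappa=\delta^{-2\beta}$, we conclude that
\[
|h|=O_\PP\big(\delta^{\beta-2\eps}N_\circ^{-1/2}\log^2(1/\delta)\big).
\]
This is the claim with $3\eps$ in place of $\eps$, and $\eps$ was arbitrarily small.
\end{proof}

\subsection{Proof of the lower bound}
Let $\mathcal K$ be the span of the $K_k^s$ with $k\le N$ and $s\in\{0,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q\}$. Then $\dim\mathcal K\lesssim N$. By Lemma \ref{lem:riesz}, for each $A\ge0$,
\begin{equation}\label{eq:bern}
\norm{D^Az}\lesssim\delta^{-A}\norm z,\qquad z\in\mathcal K.
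\end{equation}
Put $\mathcal H_0=L^2([0,T];\mathcal K)$ and let $\mathcal Y$ be the closure of $S_\zeta\mathcal H_0$ in $\mathcal H$. Let $\mathcal Vf(t)=\int_0^tf(r)\dd r$, which has symbol $1/z$. Then $S_\zeta=\mathcal U\mathcal V$, where $\mathcal U$ has symbol $z^2/\mathsf p_\zeta=O(\mu^\gamma)$.

\begin{lemma}[The space spanned by the data]\label{lem:sv}
The map $\mathcal U:\mathcal H_0\to\mathcal Y$ is an isomorphism with $\norm{\mathcal U^{-1}}\lesssim\delta^{-2\alpha}$. For every $\eps'>0$, we have $s_n(\mathcal V|_{\mathcal Y})\lesssim\delta^{-\eps'}N/n$ for all $n\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:bern}, $\norm{\mathcal U}\lesssim\delta^{-\alpha}$ on $\mathcal H_0$. Let $f\in\mathcal H_0$ and $\phi=\mathcal Uf$. Comparing symbols gives $f=\phi+b(D)\mathcal V\phi+a(D)\mathcal V^2\phi$. Hence
\[
\norm f^2=\sca\phi f+\sca{\mathcal V\phi}{b(D)f}+\sca{\mathcal V^2\phi}{a(D)f}\lesssim\delta^{-2\alpha}\norm\phi\norm f.
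\]
Since $\mathcal V\mathcal H_0$ is dense in $\mathcal H_0$, the first claim follows.

Integration on $L^2([0,T])$ has singular values $2T/((2n-1)\pi)$. So $s_n(\mathcal V|_{\mathcal H_0})\lesssim N/n$, and $s_n(\mathcal V^j|_{\mathcal H_0})\lesssim(N/n)^j$ for each fixed $j$. As $\mathcal V$ commutes with $\mathcal U$, there is a subspace of $\mathcal Y$ of codimension less than $n$ on which $\norm{\mathcal V^j\phi}\lesssim\delta^{-3\alpha}(N/n)^j\norm\phi$. Apply the interpolation inequality for intermediate derivatives on $[0,T]$ to $\mathcal V^j\phi$. On this subspace it gives
\[
\norm{\mathcal V\phi}\lesssim\norm\phi^{1-1/j}\norm{\mathcal V^j\phi}^{1/j}\lesssim\delta^{-3\alpha/j}(N/n)\norm\phi.
\]
Take $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: reduction to a Hilbert--Schmidt norm.} Since $u=\mathcal Vv$, the observations are measurable functions of the variables
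\[
X_f=\int_0^T\sca{v(T-t)}{f(t)}\dd t,\qquad f\in\mathcal H_0.
\]
Under $\zeta$, the stochastic Fubini theorem gives $X_f=\int_0^T\sca{(S_\zeta f)(T-r)}{\mathrm dW(r)}$. Choose $f_1,f_2,\dots$ with dense span in $\mathcal H_0$ such that the $\phi_n=S_\zeta f_n$ form an orthonormal basis of $\mathcal Y$. The sequence $(X_{f_n})_n$ determines the observations and is standard Gaussian under $\zeta$. Under $\zeta'$, it is centred Gaussian, and by \eqref{eq:pert} its covariance is
\[
\big(\sca{(1+R)\phi_n}{(1+R)\phi_{n'}}\big)_{n,n'}=I+H,\qquad\norm H_2\le2\norm{R|_{\mathcal Y}}_2+\norm{R|_{\mathcal Y}}_2^2.
\]
We have $x-\log(1+x)\le x^2$ for $|x|\le1/2$. If $\norm H_2\le1/2$, the Kullback--Leibler divergence on any finite set of coordinates is therefore at most $\norm H_2^2/2$. By Pinsker's inequality it suffices to prove $\norm{R|_{\mathcal Y}}_2\to0$.

\emph{Step 2: dyadic pieces.} For $M\in\{\mu_1,2\mu_1,4\mu_1,\dots\}$ let $R_M=R\ind_{[M,2M)}(D)$. The ranges are orthogonal, so $\norm{R|_{\mathcal Y}}_2^2=\sum_M\norm{R_M|_{\mathcal Y}}_2^2$. The symbol of $R$ is $t_\delta\mu^{2\alpha_i}/\mathsf p_{\zeta'}$ if $i\le p$, and $t_\delta\mu^{2\beta_{i-p}}z/\mathsf p_{\zeta'}$ otherwise. In both cases it is $O(t_\delta\mu^{\nu_i+\beta}L)$, with $L$ taken at $\zeta'$. By Lemma \ref{lem:mode}(i) and Weyl's law, $R_M=\tilde R_M\mathcal V$ with
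\[
\norm{R_M}\lesssim t_\delta M^{\nu_i-\beta},\qquad\norm{\tilde R_M}\lesssim t_\delta M^{\nu_i-\beta+\alpha},\qquad\norm{R_M}_2^2\lesssim t_\delta^2M^{2\nu_i+d}.
\]
The first two bounds and Lemma \ref{lem:sv} give
\[
s_n(R_M|_{\mathcal Y})\lesssim t_\delta M^{\nu_i-\beta}\min\big(1,\delta^{-\eps'}M^\alpha N/n\big).
\]
We sum the squares over $n$ and combine the result with the third bound:
\[
\norm{R_M|_{\mathcal Y}}_2^2\lesssim\delta^{-\eps'}t_\delta^2M^{2\nu_i}\min(NM^\gamma,M^d).
\]
The terms with $M\le\delta^{-1-\eps'}$ thus sum to $O(\delta^{-C\eps'}t_\delta^2\mathcal F_i)=O(\delta^{2\eps-C\eps'})$, where $C$ depends only on $d$ and the orders. This tends to zero for small $\eps'$.

For $M>\delta^{-1-\eps'}$, write $R_M|_{\mathcal Y}=\tilde R_M\mathcal U\,\mathcal V|_{\mathcal H_0}\,\mathcal U^{-1}$. By \eqref{eq:bern} and $\norm{\mathcal V|_{\mathcal H_0}}_2\lesssim N^{1/2}$,
\[
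\norm{R_M|_{\mathcal Y}}_2\lesssim t_\delta M^{\nu_i-\beta+\alpha+\gamma}(\delta M)^{-A}N^{1/2}\delta^{-2\alpha}.
\]
Here $\delta M\ge M^{\eps'/(1+\eps')}$ and $1/\delta\le M$. For large $A$, the squares of these terms therefore sum to $O(t_\delta^2)=o(1)$.

This proves convergence in total variation. The minimax statement follows because any estimator defines a test between $\zeta$ and $\zeta'$. If $2\nu_i+\min(\gamma,d)\ge0$, the function maximised in $\mathcal F_i$ is non-decreasing, so $\mathcal F_i=\delta^{-2\nu_i}N_*$.

In the situation of Remark \ref{rem:ball}, all elements of $\mathcal Y$ are radial in space. The radial eigenvalues of $D$ are proportional to the positive zeros of the Bessel function of order $d/2-1$, so $O(M)$ of them lie below $2M$. The same proof then applies with $M$ in place of $M^d$.
\end{proof}

\end{document}
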